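\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eref}[1]{Eq.\,(\ref{#1})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\td}{\tilde\partial}
\newcommand{\case}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\medskip}

\title{Two-Character Conformal Field Theories up to Wronskian Index Twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which central charges $c$ and conformal dimensions $h$ belong to actual two-character CFT's, as opposed to admissible solutions of a modular differential equation. We give the complete answer at Wronskian index $\ell=6,8,12$. More generally, we decide every pair $(c,h)$ with $\ell\le12$ or $c<65$, except for three. The main step is the construction of seven theories with $\ell=8$, $41\le c\le47$ and $h>2$, one in each class of modular data. Two of them have Fibonacci fusion rules and arise from non-abelian orbifolds at $c=48$. We also show that the exceptional $\ell=4$ characters at $c=33$ describe at least two different theories.
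\end{abstract}

\section{Introduction}

A rational CFT with two characters is described on the torus by a pair of functions
\be
\chi_0=q^{-\frac c{24}}(1+m_1q+m_2q^2+\cdots),\qquad
\chi_1=q^{h-\frac c{24}}(D+\cdots),
\ee
where $q=e^{2\pi i\tau}$. Their Wronskian has $\frac\ell6$ zeroes in moduli space, with
\be
\ell=1+\frac c2-6h\ \ge 0 .
\label{ell}
\ee
As in the one-character case, modular covariance and non-negative integer coefficients do not guarantee that a CFT exists. There are therefore two problems: to find the admissible characters, and to find the theories.

The case $\ell=0$ was solved in Refs.\cite{MMS,MNS}. Hampapura and Mukhi \cite{HM} examined seven consistent pairs of characters at $\ell=2$, first listed by Naculich \cite{Nac}, and found none at $\ell=3$. They asked which theories exist for $\ell>2$. Much has been learned since. Admissible characters can be generated for every even $\ell$ \cite{HW,CM1,DGMS,DM}. The $\ell=2$ theories are cosets of $c=24$ meromorphic theories \cite{GHM}, and there are many analogous cosets at $\ell=6$ \cite{CM2}. Theories with two primaries and $c<25$ are classified \cite{MR}, as are those with up to four primaries and $c\le24$ \cite{Ray}. At $\ell=4$ there are exceptional candidates with $c=33$ and $34$ \cite{TW,CM1}, and the first was constructed in Ref.\cite{GLTY}. To our knowledge, this theory and its products with meromorphic theories are the only two-character theories with $h>2$ identified so far. The values $\ell=6,8,10$ were singled out in Ref.\cite{FM} as the next ones to study.

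In this paper a {\em theory} is a strongly rational vertex operator algebra whose irreducible modules, other than the vacuum, have positive lowest weight. This includes all unitary RCFT's. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\em A two-character theory has
\be
c=c_0+8k,\qquad h=h_0+n,\qquad \ell=4k-6n,
\label{kn}
\ee
with integers $k,n\ge0$ and with $(c_0,h_0)$ one of the seven pairs in Table \ref{base}. Suppose that $\ell\le12$ or $c<65$, and that $(c,h)$ is not $(34,\frac73)$, $(57,\frac{13}4)$ or $(58,\frac{10}3)$. Then a theory with these values exists if and only if one of the following holds:}
\be
n=0;\qquad n=1,\ k\ge2;\qquad n=2,\ k\ge5;\qquad (c,h)=(33,\tfrac94).
\label{list}
\ee

The three excepted pairs remain undecided. The new part of the theorem is existence at $(k,n)=(5,2)$ in all seven classes. This family is the successor of the $\ell=2$ family of Ref.\cite{HM}: $c$ is larger by 24 and $h$ by 1. Five of its members follow quickly from classical self-dual codes. The other two, with $c=\frac{214}5$ and $\frac{226}5$, cannot be lattice theories and take up most of our effort. We also construct a second $c=33$ theory, whose current algebra is SU(2) at level 9.

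Section 2 gives the necessary conditions, and Section 3 reduces existence to the seven new cases. Section 4 collects the orbifold results that we use. The constructions are in Section 5 and their characters in Section 6.

\section{Modular data and the Wronskian}

\subsection{The seven classes}

The list of classes is known, but the derivation is short. The non-vacuum characters have no $q^{-c/24}$ term, so they are all proportional and share the twist $\theta=e^{2\pi ih}$. The modules form a modular category with quantum dimensions $\delta_j\ge1$. With ${\cal D}^2=\sum_j\delta_j^2$, its Gauss sum \cite{modular} reads
\be
1+({\cal D}^2-1)\,\theta={\cal D}\,e^{2\pi ic/8}.
\ee
Taking the modulus gives ${\cal D}^2=4\sin^2\pi h$. The left side is then $\theta-\theta^2$, and its phase gives $c\equiv12h_0-2$ mod 8, where $h_0$ is the fractional part of $h$.

Each $\delta_j^2$ is totally positive, so every Galois conjugate of ${\cal D}^2$ exceeds 1. Hence the denominator of $h$ is $2,3,4$ or $5$. The inequality ${\cal D}^2\ge2$ removes $h_0=\frac15,\frac45$. What remains are the values for the level-1 WZW models of Table \ref{base}. Together with \eref{ell} this gives \eref{kn}.

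\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
Class & $c_0$ & $h_0$ & $d_0,d_1,d_2$ & $b_0,b_1,b_2$\\
\hline
$A_1$ & 1 & $\frac14$ & $2,2,6$ & $2,-6,2$\\
$A_2$ & 2 & $\frac13$ & $3,9,27$ & $3,-3,-3$\\
$G_2$ & $\frac{14}5$ & $\frac25$ & $7,34,119$ & $7,6,-3$\\
$D_4$ & 4 & $\frac12$ & $8,64,288$ & $8,32,48$\\
$F_4$ & $\frac{26}5$ & $\frac35$ & $26,299,1702$ & $26,195,558$\\
$E_6$ & 6 & $\frac23$ & $27,378,2484$ & $27,270,1026$\\
$E_7$ & 7 & $\frac34$ & $56,968,7504$ & $56,744,3744$\\
\hline
\end{tabular}
\caption{The $\ell=0$ theories. The coefficients are defined in \eref{phi}.}
\label{base}
\end{table}

The modular $S$-matrix on the two characters is an involution with $S_{00}=1/{\cal D}$ and $S_{01}>0$. This fixes it up to a positive rescaling of $\chi_1$. We may therefore assume that $\chi$ has the same $S$-matrix as the characters $\phi$ of the WZW model in its class, and in particular $\det S=-1$. Put $\alpha=\frac{c_0}{24}$ and $\beta=\alpha+\frac16$. Then
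\be
\phi_0=q^{-\alpha}(1+\cdots),\qquad \phi_1=q^\beta\sum_r d_rq^r,\qquad
\eta^4\phi_1=q^{\beta+\frac16}\sum_r b_rq^r .
\label{phi}
\ee

\subsection{Restrictions on $h$}

We use the classical fact that a weakly holomorphic modular form of weight 2 has no constant term. Let $\td=q\frac d{dq}$ and define
\be
\psi=\begin{cases}
\eta^{-4}\,\td\phi, & k\equiv0 \bmod 3,\\
j^{\frac13}\eta^{-12}(E_4\td-\beta E_6)\phi, & k\equiv1 \bmod 3,\\
\eta^{-12}(E_4\td-\beta E_6)\phi, & k\equiv2 \bmod 3.
\end{cases}
\ee
In each case $\psi$ has weight zero and $S$-matrix $-S$. The exponents of $(\psi_0,\psi_1)$ are, respectively,
\[
(-\alpha-\tfrac16,\ \beta-\tfrac16),\qquad(-\alpha-\tfrac56,\ \beta+\tfrac16),\qquad(-\alpha-\tfrac12,\ \beta+\tfrac12).
\]
Thus $\psi_1$ contains only positive powers of $q$. All its coefficients are positive, as one sees in the last two cases from $E_4\td-\beta E_6=(\td-\beta)+(E_4-1)\td+\beta(1-E_6)$.

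The combination
\be
\chi_0\,\td\psi_1-\chi_1\,\td\psi_0
\label{pair}
\ee
has integer exponents and is modular of weight 2. Its first term starts at a non-positive power of $q$, so it has a strictly positive constant term. The second term must cancel this, and it starts at $q^{n-\lceil k/3\rceil}$. Hence
\be
k\ge3n-2 .
\label{bound}
\ee
For $\ell$ divisible by 6, this inequality was stated in Ref.\cite{DM} on the basis of the signs of quasi-characters.

When $k\equiv1$ mod 3 there is a second form of weight 2:
\be
\eta^4(\chi_0\phi_1-\chi_1\phi_0).
\label{pair2}
\ee
Suppose $k=3n-2$, which requires $n\ge2$ because $\ell\ge0$. The two terms of \eref{pair2} start at $q^{1-n}$ and $q$. Therefore
\be
b_0m_{n-1}+b_1m_{n-2}+\cdots+b_{n-1}=0 .
\label{edge}
\ee
For $n=2,3$, Table \ref{base} shows that this has no solution in non-negative integers outside the $A_1$ and $A_2$ classes. These two classes give $c=33,34,57,58$.

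If $\ell\le12$ or $c<65$, then \eref{bound} forces either $n\le2$ or $(k,n)=(7,3)$. This proves that \eref{list} is necessary.

\section{Tensor-product theories}

Tensoring with $E_{8,1}$ sends $(k,n)$ to $(k+1,n)$. The WZW models realise $(0,0)$ in every class. The $\ell=2$ theories realise $(2,1)$ in every class \cite{GHM,MR,Ray}, and Ref.\cite{GLTY} realises $c=33$. The theorem will therefore follow once we construct seven theories with $(k,n)=(5,2)$.

We note in passing that theories which are not products exist for every even $\ell>0$. Gluing a spinor class to the non-trivial class of the second summand gives two families of even lattices of determinant 2:
\[
(D_{8k+6}\oplus A_1)^+\quad(k\ge1),\qquad\qquad (D_{8k-6}\oplus E_7)^+\quad(k\ge2).
\]
They have $h=\frac34$, $\ell=4k$ and $h=\frac54$, $\ell=4k-6$ respectively. A product with two characters must have a meromorphic factor, since otherwise three different conformal dimensions would occur. Here the currents account for the whole central charge, and no non-zero ideal has rank divisible by 8. So there is no such factor.

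\section{Orbifolds and cosets}

Let $U$ be the theory of an even unimodular lattice and $\Gamma$ a finite solvable group of automorphisms. Write $U(g)$ for the irreducible $g$-twisted module. We use three known results.
\begin{enumerate}
\item[(a)] $U^\Gamma$ is strongly rational \cite{CaMi}. Its modules form the Drinfeld double of $\Gamma$ twisted by a class $\omega\in H^3(\Gamma,U(1))$. This class is compatible with restriction to subgroups \cite{DNR,EG}.
\item[(b)] If $g$ has order $p$, the weights of $U(g)$ lie in $\frac1{p^2}\Z$. The class $\omega$ is trivial on $\langle g\rangle$ exactly when they lie in $\frac1p\Z$ \cite{EMS}. This condition is called level matching.
\item[(c)] If $\omega$ is trivial, there is a meromorphic theory $U'=\bigoplus_{[g]}U(g)^{C(g)}$, where the sum runs over conjugacy classes and $C(g)$ is the centraliser \cite{EG,GK}.
\end{enumerate}

The following criterion will suffice to apply (c). {\em Suppose that every Sylow subgroup of $\Gamma$ is elementary abelian, and that each non-cyclic one of odd order is inverted by an element of $\Gamma$. Then level matching for the elements of prime order implies that $\omega$ is trivial.}

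To prove this it is enough to restrict $\omega$ to each Sylow subgroup $P$. The group $H^3(P,U(1))=H^4(P,\Z)$ embeds in $H^4(P,\F_p)$ as the image of the Bockstein map. For $p=2$ this image has a basis of polynomials $x^4$, $x^2y^2$, $xyz(x+y+z)$ in distinct coordinates. Restriction to $\langle g\rangle$ is evaluation at $g$. The resulting functions $x,xy,xyz$ on $P$ are linearly independent, so cyclic subgroups detect every class. For odd $p$ the image is ${\rm Sym}^2P^*\oplus\Lambda^3P^*$. Inversion acts as $-1$ on the second summand, so the restriction of $\omega$ lies in the first. It is then a quadratic form vanishing at every point, and hence zero.

In our examples $U$ has a conformal subalgebra $B\otimes A$. Here $B$ is one of $F_{4,1}$, $G_{2,1}$, $E_{7,1}$ and is fixed pointwise by $\Gamma$, while $A$ is a $\Gamma$-stable product of WZW algebras. Let $V$ be the commutant of $B$ in $U'$.

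The algebra $A^\Gamma$ is strongly rational \cite{CaMi}. Its irreducible modules occur in twisted $A$-modules \cite{DRX}, which are unitary, so its non-vacuum modules have positive weight. Since $V$ is a simple extension of $A^\Gamma$, it is also strongly rational \cite{ext}. Moreover $B$ has no proper extension, so $B$ and $V$ are each other's commutants. For such a pair in a meromorphic theory, all irreducible modules of both factors occur, and they are matched by a braid-reversing equivalence \cite{mirror}. Thus
\be
U'=(B\otimes V)\oplus(B'\otimes M),
\label{coset}
\ee
where $B'$ and $M$ are the only non-vacuum irreducible modules of $B$ and $V$.

Call a state {\em charged} if it transforms in $B'$. If $U'$ has $c=48$ and no charged state of weight 1 or 2, then $V$ has $k=5$ and $n\ge2$. By \eref{bound}, $n=2$. This is what we need to arrange.

\section{Construction of the theories}

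We number the $\ell=8$ theories in the order of Table \ref{base}.

\subsection{$\ell=8$: lattice theories}

Doubly even binary codes, self-orthogonal ternary codes and even additive quaternary codes glue copies of $A_1$, $A_2$ and $D_4$ into even lattices. Each non-zero coordinate contributes $\frac14$, $\frac13$ or $\frac12$, respectively, to the lowest weight of a coset.

We use the standard operation of subtraction. Let $C$ be self-dual with minimum distance greater than $r$. Let $K$ be a self-orthogonal code of the same type on $r$ of the coordinates. Then
\be
C'=\{y:(x,y)\in C,\ x\in K\}\quad\hbox{has dual}\quad \{y:(x,y)\in C,\ x\in K^\perp\},
\ee
and $C'^\perp/C'\cong K^\perp/K$. This follows by counting, since every $x$ occurs and $y$ determines $x$. All the codes below are described in Ref.\cite{RS}.

\case{Theories 7 and 1, $c=47$ and $41$}

Take the binary $[48,24,12]$ quadratic residue code. With $r=1$ and $K=0$, the non-trivial coset has Hamming weight at least 11. So $h\ge\frac{11}4$.

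This code has 17296 words of weight 12, and $17296\binom{12}7<\binom{48}7$. We can therefore choose seven coordinates that do not all lie in the support of one such word. Let $K$ be the $[7,3,4]$ code on them. The words of $K^\perp\setminus K$ have weight 3 or 7, so $y$ has weight at least $12-3$ or $16-7$. Thus $h\ge\frac94$.

\case{Theories 6 and 2, $c=46$ and $42$}

Take the ternary $[24,12,9]$ Pless code. With $r=1$ and $K=0$ we get $h\ge\frac83$. With $r=3$ and $K=\langle111\rangle$, every word of $K^\perp\setminus K$ has weight 2, and we get $h\ge\frac73$.

\case{Theory 4, $c=44$}

Take the $(12,2^{12},6)$ dodecacode, with $r=1$ and $K=0$. The three non-trivial cosets have weights in $\frac52+\Z_{\ge0}$. The difference of any two of their characters is modular invariant up to a phase. It vanishes at $q=0$ because $\frac52>\frac{44}{24}$, so it is zero. The theory therefore has two characters.

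In all five cases \eref{bound} turns the inequality for $h$ into an equality.

\subsection{$\ell=8$: Fibonacci theories}

The twisted-sector weights used from here on are derived in the Appendix.

\case{Theory 3, $c=\frac{214}5$}

Let $U$ be the theory of the lattice $D_{32}^+\oplus E_8\oplus E_8$. The last factor contains $F_{4,1}\otimes G_{2,1}$, and we take $B=F_{4,1}$.

Label the 64 coordinates of the vector representation of Spin(64) by $(x,y)\in\F_8^2$. Consider the sign changes $(-1)^f$, where
\be
f(x,y)={\rm Tr}\,(axy+bx+b'y),\qquad a,b,b'\in\F_8 .
\ee
If $a=0$ and $f\ne0$ there are 32 minus signs. If $a\ne0$ the quadratic form is non-degenerate, and there are 28 or 36. All these numbers are divisible by 4, so the preimage of this group in Spin(64) is elementary abelian.

Let $\rho$ be the order-7 lift of $(x,y)\mapsto(\lambda x,\lambda y)$, where $\lambda$ generates $\F_8^\times$. By Maschke's theorem the sign changes lift to a $\rho$-stable subgroup $E\cong2^9$. Put $\Gamma=E\rtimes\langle\rho\rangle$. Since $\rho$ fixes no non-trivial element of $E$, every element outside $E$ is conjugate to a power of $\rho$.

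Let $E_0\subset E$ be the subgroup $a=0$. Then $\Gamma/E_0$ is the Frobenius group $2^3{:}7$. This group sits in $G_2$, where it acts on the seven imaginary octonion units by sign changes and cyclic shifts. We let $\Gamma$ act on the last $E_8$ through this subgroup of $G_2$. On the middle $E_8$ we let $E$ act trivially, and $\rho$ act by the same order-7 element of $G_2$.

{\em Level matching.} Involutions in $E_0$ have twisted weight 2 mod $\frac12$. The other involutions have $\frac74+\frac14$ mod $\frac12$. This cancellation, for a single involution, is the mechanism of Ref.\cite{GLTY}. The element $\rho$ has nine 7-cycles and twisted weight $\frac97+\frac17+\frac17$. Hence $\omega$ is trivial.

{\em Twisted sectors.} The first two factors of $U$ contribute weight at least $\frac74$ for an involution, and at least $\frac97+\frac17$ for an element of order 7. A charged twisted state therefore has weight at least $\frac35+\frac{10}7>2$.

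{\em Untwisted sector.} The first two levels of the non-trivial $G_{2,1}$ module are ${\bf 7}$ and ${\bf 7}\oplus{\bf 27}$. A charged state of weight at most 2 would require a $\Gamma$-invariant vector in
\be
{\bf 7},\qquad {\bf 27}\qquad\hbox{or}\qquad {\bf 7}\otimes\big(so(64)\oplus e_8\big).
\ee
The ${\bf 7}$ is irreducible under $2^3{:}7$. It has no invariant, and neither does ${\bf 27}={\rm Sym}^2{\bf 7}-{\bf 1}$. The group $E_0$ acts trivially on ${\bf 7}$ and has no invariant in $so(64)$, because linear functions separate points. Finally, $E$ acts trivially on the middle $e_8$ and has no invariant in ${\bf 7}$.

It follows that $V$ has $(c,h)=(\frac{214}5,\frac{12}5)$. Its currents are the $\rho$-invariant currents of the middle factor, which form $e_6\oplus u(1)^2$.

\case{Theory 5, $c=\frac{226}5$}

{\em The lattice.} We glue $A_2^{21}\oplus E_6$ by a ternary code. Write the elements of $\F_9$ as $t=r+is$, with $r,s\in\F_3$ and $i^2=-1$. Attach two $A_2$ sites, with glue coordinates $p_t^\pm$, to each $t$. Three further $A_2$ sites have coordinates $w_1,w_2,w_3$, and the $E_6$ site has coordinate $e$. The code consists of the words with $p_t^\pm=u_t\pm v_t$, where
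\be
\begin{split}
u_t&=\lambda_0+\lambda_1r+\lambda_2s-e(r^2+s^2)+w_1(r^2-s^2)+w_2rs,\\
(v_{r+i},\,v_{r-i},\,v_{r+1})&=(x_r+y_r,\ x_r-y_r,\ x_r),\qquad r\in\F_3 .
\end{split}
\label{code}
\ee
Here $(y_0,y_1,y_2,w_3)$ runs over the $[4,2,3]$ tetracode, and the $\lambda_j$, $x_r$, $e$, $w_1$, $w_2$ are arbitrary. There are $3^{11}$ words.

The sum over $\F_3^2$ of a polynomial of degree at most 4 equals its coefficient of $r^2s^2$. This gives the first of the identities
\be
\sum_tu_tu'_t+ee'=w_1w_1'+w_2w_2',\qquad\qquad \sum_tv_t^2=w_3^2 ,
\label{orth}
\ee
and the second holds because the tetracode is self-dual. Let $N$ be the Hamming weight of a word on the 21 $A_2$ sites. By \eref{orth}, $N+2e^2\equiv0$ mod 3. The glued lattice is therefore even and unimodular of rank 48. Let $U$ be its theory.

We need two facts about supports. First, $u$ is orthogonal to all affine functions by \eref{orth}. So a non-zero $u$ is supported on at least three points, and if there are exactly three they form a line. In that case $e^2=w_1^2+w_2^2$. Both sides must be non-zero, since otherwise $u$ would be affine and have at least six non-zero values.

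Second, suppose $w_3=0$. Then either all $y_r$ vanish, or none does and $v$ has weight 2 on each triple in \eref{code}. So the weight of $v$ is divisible by 3. If it equals 3, the support is $\{r+i,r-i,r+1\}$, which is not a line.

We claim that
\be
e\ne0\quad\Longrightarrow\quad N\ge7 .
\label{dist}
\ee
Since $N\equiv1$ mod 3, it suffices to exclude $N\le4$. A point $t$ contributes 1 to $N$ if $u_t$ and $v_t$ are both non-zero, and 2 if only one of them is. If $u$ has weight 4, then $N\le4$ forces $w_3=0$ and forces $v$ to have weight 4. This is impossible. If $u$ is supported on a line, then $(w_1,w_2)\ne0$. Now $N\le4$ forces $w_3=0$ and forces $v$ to be supported on that line, which is again impossible. This proves \eref{dist}.

There is also no word with $e=0$ and $N=3$. It would have $u=0$ and $v$ of weight 1, which \eref{code} does not allow. So the root system is exactly $A_2^{21}E_6$.

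{\em The group.} We use the conformal embedding $G_{2,1}\otimes{\rm SU}(3)_2\subset E_{6,1}$, for which
\be
{\bf 78}=({\bf 14},{\bf 1})\oplus({\bf 1},{\bf 8})\oplus({\bf 7},{\bf 8}).
\ee
Take $B=G_{2,1}$, and label the level-2 SU(3) by $t=\infty$. All glue coordinates, including $e$, are identified with SU(3) trialities.

With $\zeta=e^{2\pi i/3}$, define matrices in SU(3) by
\be
T(r+is)|m\rangle=\zeta^{s(m-r)}|m+r\rangle,\qquad J|m\rangle=-|{-m}\rangle,\qquad m\in\F_3 .
\ee
They satisfy
\be
T(z)T(z')=\zeta^{{\rm Im}(\bar zz')}\,T(z+z'),\qquad JT(z)J=T(-z),\qquad \overline{T(z)}=T(\bar z).
\ee
For $z\neq0$ the eigenvalues of $T(z)$ are $1,\zeta,\zeta^2$.

For $g=(g_0,g_\infty)\in\F_9^2$ put $g_t=g_0+tg_\infty$. Let $g$ act by $T(g_t)$ on all sites labelled $t$, including $t=\infty$. A product of two such operators contains the central factors $\zeta^{z_t}$, where $z_t={\rm Im}(\bar g_tg'_t)$. On $\F_9$, the function $z_t$ has the form of $u_t$ with $w_1=w_2=0$ and $e=-z_\infty$. By \eref{orth} these factors act trivially on $U$. We thus have an action of $\F_9^2$.

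We add two involutions. The first, $\iota$, acts by $J$ on every site except $w_1$. The second, $\kappa$, acts as follows:
\begin{itemize}
\item It maps the site $(t,\pm)$ to $(\bar t,\pm)$ with complex conjugation.
\item It acts by complex conjugation on $w_1$, by $J$ on $w_2$, and trivially on $w_3$.
\item On $E_6$ it is the outer involution whose fixed algebra is $f_4=({\bf 14},{\bf 1})\oplus({\bf 1},{\bf 3})\oplus({\bf 7},{\bf 5})$. This fixes $B$ and acts on ${\rm SU}(3)_2$ by complex conjugation.
\end{itemize}
On glue classes, $\kappa$ reverses the signs of $\lambda_0,\lambda_1,e,w_1$ and the $x_r$, and fixes the other parameters. It preserves the code, so it extends from the root-lattice theory to $U$ \cite{Shi}. The square of an extension acts by a character of the code. Replacing the extension by its cube, we may assume $\kappa^2=1$.

Now $\iota$ commutes with $\kappa$ and sends $g$ to $-g$, while $\kappa$ sends $g$ to $\bar g$. We obtain a group $\Gamma=3^4{:}2^2$ of order 324.

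Each of $\kappa$ and $\kappa\iota$ exchanges six pairs of $A_2$ sites. It acts by an outer involution on seven sites, by $J$ on one, and trivially on one. The two are conjugate on $E_6$, because $J=QQ^{\rm T}$ for some $Q\in{\rm SU}(3)$.

{\em Level matching.} For $g\ne0$, exactly one of the ten values $g_t$ vanishes. Each of the others contributes $\frac29$, for a total of 2 mod $\frac13$. For $\iota$ the total is $\frac{20}4+\frac24$ mod $\frac12$. For $\kappa$ and $\kappa\iota$ the weights lie in
\be
\tfrac68+\tfrac78+\tfrac14+\tfrac18+\tfrac16\Z=\tfrac16\Z .
\ee
By (b) they also lie in $\frac14\Z$, and hence in $\frac12\Z$. Since $\iota$ inverts $3^4$, the criterion of Section 4 shows that $\omega$ is trivial.

{\em Twisted sectors.} Every element of $\Gamma$ is conjugate to some $\sigma g$, where $\sigma\in\{1,\iota,\kappa,\kappa\iota\}$ and $g$ is fixed by $\sigma$. For $\sigma=\kappa$ or $\kappa\iota$, the entries $g_0,g_\infty$ are both real or both imaginary. If $g\ne0$, it follows that $g_t\ne0$ on all the exchanged sites. The 21 $A_2$ sites therefore contribute at least the following weights:
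\be
\begin{array}{lcl}
g\ne0: &\quad& 16\cdot\frac19=\frac{16}9,\\[1mm]
\iota: && 20\cdot\frac1{12}=\frac53,\\[1mm]
\kappa,\ \kappa\iota: && \frac68+\frac78+\frac1{12}=\frac{41}{24},\\[1mm]
\kappa g,\ \kappa\iota g\ \ (g\ne0): && 6\left(\frac18+\frac1{18}\right)+\frac6{16}+\frac18+\frac1{12}=\frac53 .
\end{array}
\ee
So a charged twisted state has weight at least $\frac25+\frac53>2$.

{\em Untwisted sector.} By \eref{dist}, states with $e\ne0$ have weight at least $\frac73+\frac23=3$. Charged states with $e=0$ involve the ${\rm SU}(3)_2$ module built on ${\bf 8}$. Its first excited level is a quotient of $(su(3)\otimes{\bf 8})/{\bf 27}$, since the ${\bf 27}$ is null at level 2. We must therefore show that $\Gamma$ has no invariant in
\be
{\bf 8},\qquad {\bf 8}\otimes su(3)^{\oplus21}\qquad\hbox{or}\qquad (su(3)\otimes{\bf 8})/{\bf 27}.
\ee
The ${\bf 8}$ carries the eight non-trivial characters of $3^4$ that factor through $g_\infty$. The currents of an $A_2$ site are either invariant or carry characters that factor through some $g_t$ with $t\ne\infty$. Since $g_t$ and $g_\infty$ are independent, the first two spaces have no invariants.

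In $su(3)\otimes{\bf 8}$, the invariants of $3^4$ and $\iota$ are spanned by the tensors
\[
T(z)\otimes T(-z)+T(-z)\otimes T(z).
\]
They lie in ${\rm Sym}^2{\bf 8}={\bf 1}\oplus{\bf 8}\oplus{\bf 27}$. As ${\bf 8}$ has no invariants, only the SU(3) singlet survives in the quotient. Now $\kappa$ fixes the ${\bf 3}$ in $su(3)$, but it fixes the ${\bf 5}$ in the primary ${\bf 8}$. Its actions on the two factors differ by a sign, so the singlet is odd.

Hence $V$ has $(c,h)=(\frac{226}5,\frac{13}5)$. Its currents come from the sites $w_1,w_2,w_3$ and form $so(3)\oplus u(2)\oplus u(2)$. This completes the proof of the theorem.

\subsection{$\ell=4$: a second theory at $c=33$}

The theory of Ref.\cite{GLTY} has current algebra $A_{1,1}$. The same method as above gives a different one.

Take the lattice $D_{32}^+\oplus E_8$ and $B=E_{7,1}$. Label the 64 coordinates by $\F_2^4\oplus\F_4$. Let $E\cong2^6$ consist of the sign changes given by linear functions, and let $\rho$ multiply the $\F_4$ coordinate by a primitive cube root of unity. Lift $\Gamma=E\rtimes\langle\rho\rangle$ to Spin(64) as for Theory 3. On $E_8$ let $E$ act trivially, and let $\rho$ act by the shift $\xi/3$, where $\xi$ is a root orthogonal to $E_7$.

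On the first factor, the involutions have twisted weight 2 mod $\frac12$ and no states below weight 2. Elements of order 6 rotate eight planes by each of $0,\frac16,\frac13,\frac12$ of a turn, so their weights are at least $\frac{14}9$. The elements $\rho^{\pm1}$ have sixteen 3-cycles and a unique ground state, of weight $\frac89$. The second factor adds $\frac19$, again with a unique ground state. Level matching holds, so we obtain a theory $V$ with $c=33$ in the $A_1$ class.

Its module $M$ has no state of weight $\frac14$, because the SU(2) doublet has no invariant and the twisted states are too heavy. There is one untwisted current, along $\xi$, and at most one current in each of the sectors $\rho^{\pm1}$. So $m_1\le3$. On the other hand, the constant term of \eref{pair2} gives
\be
2m_1-6=\dim M_{5/4}\ \ge 0.
\ee
Hence $m_1=3$ and $M_{5/4}=0$, and \eref{bound} gives $h=\frac94$.

The two twisted currents have momenta $\pm\xi/3$, of norm $\frac29$. They are therefore the roots of an SU(2) at level 9, and this theory is not isomorphic to that of Ref.\cite{GLTY}. The two theories have the same characters, since a non-zero difference would have negative Wronskian index.

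\section{Chiral algebras and characters for $\ell=8$}

For $(k,n)=(5,2)$, the constant term of \eref{pair} expresses the degeneracy $D$ of the primary in terms of $m_1$:
\be
h_0\left(\alpha+\tfrac12\right)D=\left(\beta+\tfrac12\right)e_1m_1+\left(\beta+\tfrac32\right)(e_2+12e_1),
\label{deg}
\ee
where
\[
e_1=d_1+744\beta d_0,\qquad e_2=2d_2+(240+744\beta)d_1+18792\beta d_0 .
\]
The results are given in Table \ref{new}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
No. & $c$ & $h$ & Current algebra & $m_1$ & $D$\\
\hline
1 & 41 & $\frac94$ & $(A_{1,1})^{41}$ & 123 & 356864\\
2 & 42 & $\frac73$ & $(A_{2,1})^{21}$ & 168 & 590490\\
3 & $\frac{214}5$ & $\frac{12}5$ & $E_{6,1}\oplus U(1)^2$ & 80 & 896478\\
4 & 44 & $\frac52$ & $(D_{4,1})^{11}$ & 308 & 2162688\\
5 & $\frac{226}5$ & $\frac{13}5$ & $A_{1,4}\oplus(A_{1,1})^2\oplus U(1)^2$ & 11 & 2102775\\
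6 & 46 & $\frac83$ & $(A_{2,1})^{23}$ & 184 & 4979799\\
7 & 47 & $\frac{11}4$ & $(A_{1,1})^{47}$ & 141 & 8855552\\
\hline
\end{tabular}
\caption{Two-character theories with $\ell=8$ and $h>2$.}
\label{new}
\end{table}

As a check, the quadratic residue code has $17296\cdot\frac{12}{48}=4324$ words of weight 12 through a given coordinate. Theory 7 should thus have $4324\cdot2^{11}=8855552$ primary states, in agreement with \eref{deg}.

None of the seven theories is a tensor product. By Section 2, a product would have to consist of $E_{8,1}$ and a theory with $c=33$ or $34$. No current algebra in the table contains $E_8$.

\section{Conclusions}

Table \ref{all} displays the theorem for $\ell\le12$. Exactly 7, 14 and 14 pairs $(c,h)$ occur at $\ell=6$, $8$ and $12$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|l|}
\hline
$\ell$ & Realised $(c,h)$ & Undecided\\
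\hline
0 & $(c_0,h_0)$ &\\
2 & $(c_0+16,h_0+1)$ &\\
4 & $(c_0+8,h_0)$, $(33,\frac94)$ & $(34,\frac73)$\\
6 & $(c_0+24,h_0+1)$ &\\
8 & $(c_0+16,h_0)$, $(c_0+40,h_0+2)$ &\\
10 & $(c_0+32,h_0+1)$ & $(57,\frac{13}4)$, $(58,\frac{10}3)$\\
12 & $(c_0+24,h_0)$, $(c_0+48,h_0+2)$ &\\
\hline
\end{tabular}
\caption{Here $(c_0,h_0)$ runs over all seven classes. Every other pair is excluded.}
\label{all}
\end{table}

In the $E_6$ class the answer extends further. There $\eta^4\phi_1$ is a theta series divided by $\eta^2$. All the $b_r$ are positive, so \eref{edge} fails for every $n$. The Pless codes $[12n,6n,3n+3]$ with $n\le5$ realise $k=3n-1$ by the method of Section 5.1. For $\ell\le30$, an $E_6$-class pair of the form (\ref{kn}) therefore occurs exactly when $k\ge3n-1$.

We have classified the pairs $(c,h)$, and not the theories that share a given pair. The two theories at $c=33$ show that the second problem is non-trivial even for the exceptional $\ell=4$ characters.

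We have not been able to settle $c=34,57,58$. By \eref{edge} these would need $m_1=1$, $m_2=3m_1-1$ and $m_2=m_1+1$ respectively, so they must have very few light chiral fields. The first is the only undecided pair with $\ell\le8$.

\section*{Appendix: Weights of twisted sectors}

We use the standard description of twisted modules of lattice theories \cite{BK}. A shift $v$ gives weights $\frac12|\mu+v|^2$ plus non-negative integers, where $\mu$ runs over a coset of the lattice in its dual. Each reflected boson adds $\frac1{16}$. If the lattice is unimodular and contains $pv$, all weights for the shift $v$ are congruent to $\frac12|v|^2$ mod $\frac1p$.

\medskip\noindent{\em Spin(64) and $E_8$.} We have $D_{32}^+\subset\Z^{32}\cup(\Z+\frac12)^{32}$. A sign change with $m$ minus signs has shift $(\frac12)^{m/2}$ mod $\Z^{32}$. For $m$ divisible by 4, its weights are congruent to $\frac m{16}$ mod $\frac12$ and are at least $\frac1{16}\min(m,64-m)$.

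A 7-cycle has shift $\frac17(1,2,-3)$ and weight $\frac17$. A 3-cycle has shift $\frac13$ and weight $\frac1{18}$. For nine 7-cycles the half-integral $\mu$ give at least $\frac{10}7$, and for sixteen 3-cycles they give more than 2. So they do not lower the minima $\frac97$ and $\frac89$.

Through $G_2\subset{\rm Spin}(7)$, the involutions and the order-7 elements of $2^3{:}7$ have lowest weights $\frac14$ and $\frac17$ on $E_8$. The roots orthogonal to $(1,2,-3,0^5)$ are the 40 roots of $D_5$ and 32 spinors. They form $E_6$, and no other root has inner product divisible by 7 with this vector.

\medskip\noindent{\em SU(3) at level 1.} Let $\xi$ be a root. For $z\neq0$, $T(z)$ is conjugate to the shift $\xi/3$. Here $\frac12|v|^2=\frac19$, and this is also the minimum over $\mu\in A_2^*$. The matrix $J$ is conjugate to the shift $\xi/2$. Its weights lie in $\frac14+\frac16\Z$, with minimum $\frac1{12}$. At level 2 the value of $\frac12|v|^2$ is doubled.

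An outer involution is conjugate to the lift of $-1$, so its weights lie in $\frac18+\frac12\Z_{\ge0}$. Any outer automorphism of finite order is conjugate to a lift of the diagram symmetry times a shift. This reflects one boson, so its weights are at least $\frac1{16}$.

Suppose $\sigma$ exchanges two sites. Its weights are $\frac18+\frac12h'$, where $h'$ runs over the weights of one site twisted by $\sigma^2$. If $\sigma^2=1$ they lie in $\frac18+\frac16\Z_{\ge0}$. If $\sigma^2=T(z)$ with $z\ne0$, they are at least $\frac18+\frac1{18}$.

\medskip\noindent{\em $E_6$.} The involution fixing $f_4$ is the diagram automorphism, which reflects two bosons. Its unique irreducible twisted module has weights in $\frac18+\frac12\Z_{\ge0}$.

\begin{thebibliography}{99}
\small
\bibitem{MMS} S.~D. Mathur, S.~Mukhi and A.~Sen, {\em On the classification of rational conformal field theories}, Phys. Lett. B213 (1988) 303.
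\bibitem{MNS} G.~Mason, K.~Nagatomo and Y.~Sakai, {\em Vertex operator algebras with two simple modules -- the Mathur-Mukhi-Sen theorem revisited}, arXiv:1803.11281.
\bibitem{HM} H.~R. Hampapura and S.~Mukhi, {\em On 2d conformal field theories with two characters}, arXiv:1510.04478.
\bibitem{Nac} S.~G. Naculich, {\em Differential equations for rational conformal characters}, Nucl. Phys. B323 (1989) 423.
\bibitem{HW} J.~A. Harvey and Y.~Wu, {\em Hecke relations in rational conformal field theory}, arXiv:1804.06860.
\bibitem{CM1} A.~R. Chandra and S.~Mukhi, {\em Towards a classification of two-character rational conformal field theories}, arXiv:1810.09472.
\bibitem{DGMS} A.~Das, C.~N. Gowdigere, S.~Mukhi and J.~Santara, {\em Modular differential equations with movable poles and admissible RCFT characters}, arXiv:2308.00069.
\bibitem{DM} A.~Das and S.~Mukhi, {\em Signs, growth and admissibility of quasi-characters and the holomorphic modular bootstrap for RCFT}, arXiv:2507.07170. See also {\em Unlocking the Wronskian tower}, arXiv:2607.18375.
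\bibitem{GHM} M.~R. Gaberdiel, H.~R. Hampapura and S.~Mukhi, {\em Cosets of meromorphic CFTs and modular differential equations}, arXiv:1602.01022.
\bibitem{CM2} A.~R. Chandra and S.~Mukhi, {\em Curiosities above $c=24$}, arXiv:1812.05109.
\bibitem{MR} S.~Mukhi and B.~C. Rayhaun, {\em Classification of unitary RCFTs with two primaries and central charge less than 25}, arXiv:2208.05486.
\bibitem{Ray} B.~C. Rayhaun, {\em Bosonic rational conformal field theories in small genera, chiral fermionization, and symmetry/subalgebra duality}, arXiv:2303.16921.
\bibitem{TW} J.~E. Tener and Z.~Wang, {\em On classification of extremal non-holomorphic conformal field theories}, arXiv:1611.04071.
\bibitem{GLTY} J.~C. Grady, C.~H. Lam, J.~E. Tener and H.~Yamauchi, {\em Classification of extremal vertex operator algebras with two simple modules}, arXiv:1811.02180.
\bibitem{FM} C.~Franc and G.~Mason, {\em Character vectors of strongly regular vertex operator algebras}, arXiv:2111.04616.
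\bibitem{modular} Y.-Z. Huang, {\em Rigidity and modularity of vertex tensor categories}, arXiv:math/0502533; C.~Dong, X.~Lin and S.-H. Ng, {\em Congruence property in conformal field theory}, arXiv:1201.6644; P.~Etingof, D.~Nikshych and V.~Ostrik, {\em On fusion categories}, arXiv:math/0203060.
\bibitem{CaMi} S.~Carnahan and M.~Miyamoto, {\em Regularity of fixed-point vertex operator subalgebras}, arXiv:1603.05645.
\bibitem{DNR} A.~Kirillov Jr., {\em Modular categories and orbifold models}, arXiv:math/0104242; C.~Dong, S.-H. Ng and L.~Ren, {\em Orbifolds and minimal modular extensions}, arXiv:2108.05225. See also Theorem 3.1 of T.~Gannon and A.~Riesen, arXiv:2410.00809.
\bibitem{EG} D.~E. Evans and T.~Gannon, {\em Reconstruction and local extensions for twisted group doubles, and permutation orbifolds}, arXiv:1804.11145.
\bibitem{EMS} J.~van Ekeren, S.~M\"oller and N.~R. Scheithauer, {\em Construction and classification of holomorphic vertex operator algebras}, arXiv:1507.08142.
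\bibitem{GK} T.~Gem\"unden and C.~A. Keller, {\em Non-abelian orbifolds of lattice vertex operator algebras}, arXiv:1909.09626.
\bibitem{DRX} C.~Dong, L.~Ren and F.~Xu, {\em On orbifold theory}, arXiv:1507.03306.
\bibitem{ext} Y.-Z. Huang, A.~Kirillov Jr. and J.~Lepowsky, {\em Braided tensor categories and extensions of vertex operator algebras}, arXiv:1406.3420; R.~McRae, {\em On rationality for $C_2$-cofinite vertex operator algebras}, arXiv:2108.01898.
\bibitem{mirror} M.~Krauel and M.~Miyamoto, J. Algebra 444 (2015) 124; X.~Lin, {\em Mirror extensions of rational vertex operator algebras}, Trans. Amer. Math. Soc. 369 (2017) 3821; T.~Creutzig, S.~Kanade and R.~McRae, {\em Gluing vertex algebras}, arXiv:1906.00119.
\bibitem{RS} E.~M. Rains and N.~J.~A. Sloane, {\em Self-dual codes}, arXiv:math/0208001.
\bibitem{Shi} H.~Shimakura, {\em The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots}, J. Algebra 280 (2004) 29.
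\bibitem{BK} B.~Bakalov and V.~G. Kac, {\em Twisted modules over lattice vertex algebras}, arXiv:math/0402315.
\end{thebibliography}

\end{document}
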